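\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Fluctuations of oil and water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the oil and water model, in which $n$ particles of each of two
types start at the origin of $\Z^d$ and move only when the types meet.
For $d=1$ we show that the number of times a bulk site fires has a
standard deviation of order $n^{7/6}$, as conjectured by Candellero,
Ganguly, Hoffman and Levine. We find the asymptotic variance and the
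limit law in every dimension. The law is Gaussian exactly when $d\le4$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the oil and water model, defined formally in
section \ref{sec:prelim}. Put $n$ particles of oil and $n$ of water at the
origin of $\Z^d$. A site holding both types \emph{fires}, sending one
particle of each type to independently chosen neighbors, and this goes on
until the types are separated. The main observable is the \emph{odometer}
$u_n(x)$, the number of times $x$ fires.

The model was proposed by Bond and Levine \cite{BL} as an abelian network
with more than one kind of particle. Candellero, Ganguly, Hoffman and
Levine \cite{CGHL} proved that for $d=1$ the maximum of the odometer is of
order $n^{4/3}$, and identified its profile assuming that a scaling limit
exists. See \cite{CST} for fixation from i.i.d.\ initial conditions. We
take up the conjecture of \cite[\S7.2]{CGHL} that for $d=1$ the standard
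deviation of the odometer in the bulk is of order $n^{7/6}$. We have found
no published bound on the fluctuations, in any dimension, of smaller order
than the odometer itself.

Here is a heuristic. Suppose the particles spread to distance $L$ and a
typical site fires $k$ times. The oil delivered to a site minus the water
delivered to it is a random walk with about $k$ steps, so about $\sqrt k$
particles are stranded there. Counting particles gives $L^d\sqrt k=n$, and
counting steps gives $L^dk=nL^2$. Thus $L=n^{1/(d+2)}$ and $k=L^4$. The
number stranded at a site fluctuates on its own scale $L^2$, and one
particle at $y$ is worth about $G(x,y)$ firings at $x$, where $G$ is the
Green function of a ball of radius $L$. If different sites were
independent, the variance would be $L^4\sum_yG(x,y)^2$, which is of order
$\sigma^2$ for
\begin{equation}\label{eq:sigma}
\sigma:=\begin{cases}L^{4-d/2}&d\le3,\\ L^2\sqrt{\log L}&d=4,\\
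L^2&d\ge5.\end{cases}
\end{equation}

We shall prove that $(u_n(x)-\E u_n(x))/\sigma$ converges in the bulk,
with all its moments, to an explicit nondegenerate limit (theorem
\ref{thm:main}). The limit is Gaussian for $d\le4$ and is not Gaussian for
$d\ge5$. For $d=1$ we have $\sigma=n^{7/6}$, which settles the conjecture,
and for example
\begin{equation}\label{eq:const}
\Var u_n(0)\sim\frac{(18\pi)^{4/3}}{198}
\Big(\frac13-\frac{3-\sqrt3}{2\pi}\Big)n^{7/3}\approx0.144\,n^{7/3}.
\end{equation}
The heuristic ignores a feedback: a site which fires more also strands
more. For $d\le3$ this effect is as large as the noise, and it enters the
constant.

The plan of the proof has parallels in the work of Amir, Benjamini and Kozma
\cite{ABK} on excited random walk against a wall, where a square root also
arises from a balance. In their argument the balance is exact in
expectation, a monotone coupling valid after any history takes the place
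of homogeneity, and an upper bound is fed back to produce the lower bound.
Here the balance is (\ref{eq:mean}). The coupling (section
\ref{sec:coupling}) compares two systems which differ by one particle, and
gives the upper bound on the fluctuations. That bound is used to find the
mean profile (section \ref{sec:mean}), which is an assumption in
\cite{CGHL} and which we need as a tool. It is then used again to get the
limit law (section \ref{sec:limit}).

\subsection{Open problems}
We center the odometer at its mean, and we do not know if the mean is
within $o(\sigma)$ of its scaling limit when $d\le3$. Our linearization
suggests that for $d=1$ the rightmost particle has Gaussian fluctuations
of order $n^{1/6}$, but the proof does not reach that close to the edge.
For $d\ge4$ we do not determine the fluctuations of macroscopic averages
of the odometer.

\subsection{Acknowledgments}
We borrow the following. The exponent $7/6$ and the
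idea of summing the noise of the stranded particles are from \cite{CGHL}.
Lemma \ref{lem:cpl} is a relative of the supermartingale of pairs in
\cite{CGHL} and of its Green function version in \cite{CST}. Bounding
fluctuations by the increments of a Doob martingale is classical, see
e.g.\ \cite{Ke}, and (\ref{eq:tanaka}) is a discrete Tanaka formula.
Equations like (\ref{eq:pde}) are studied in \cite{BBC}. For related
results on other models see \cite{JLS} (internal DLA), \cite{LMPU,CHR}
(the divisible sandpile) and \cite{BP} (parking).

\section{Preliminaries}\label{sec:prelim}

\begin{defn*}
Every $z\in\Z^d$ carries a stack of instructions
$(a_{z,i},a'_{z,i})_{i\ge1}$. All the $a_{z,i}$ and $a'_{z,i}$ are
independent, and each is a uniform neighbor of $z$. A site may fire if it
holds at least one particle of each type. At its $i$-th firing, $z$ sends
an oil particle to $a_{z,i}$ and a water particle to $a'_{z,i}$.
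\end{defn*}

Start from a finite configuration $\eta$ and let only the sites of a
finite set $\Omega$ fire. The oil particles, each observed at its own
steps, follow initial segments of independent simple random walks stopped
on leaving $\Omega$. Hence the process ends, and the number of firings has
all moments. By the least action principle \cite{BL}, the odometer
$u^\Omega_\eta$ does not depend on the order of firings, and for fixed
stacks it is increasing in $\eta$ and in $\Omega$. We choose the order by
a deterministic rule, so at any stage the unused instructions are
independent of the past and have their original law. The odometer $u_n$ is
the limit as $\Omega\uparrow\Z^d$, when $\eta$ consists of $n$ particles
of each type at $0$. It equals $u^\Omega_\eta$ if no particle leaves
$\Omega$.

We write $B(x,r)$ for a lattice ball, $Pf(y)$ for the average of $f$ over
the neighbors of $y$, and $\Delta=P-I$. The continuum Laplacian is
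$\nabla^2$. Put
\[
L=n^{1/(d+2)},\qquad V=B(0,\Lambda L),\qquad \beta=1-\frac1{2d},\qquad
\kappa=\sqrt{\beta/\pi},
\]
where $\Lambda=\Lambda(d)$ is a constant to be fixed in lemma
\ref{lem:lln}. We work with the odometer $u$ of the process restricted to
$V$, and set
\[
m=\E u,\qquad v=u-m.
\]
Lemma \ref{lem:outer} will show that the restriction is harmless. Note
that $\sigma\le L^{7/2}$. Constants $C,c$ may change from line to line,
and may depend on $d$, $\Lambda$ and any compact set which has been fixed.
We always take $n$ large.

Let $G_\Omega$ be the Green function of simple random walk killed on
leaving $\Omega$. Let $\Gamma(s)$ be $1$ for $d=1$, $1+\log_+(1/s)$ for
$d=2$ and $s^{2-d}$ for $d\ge3$, and put $\Gamma_L(y)=\Gamma((|y|+1)/L)$.
We use the standard estimates (see \cite[chapter 1]{La}, \cite[chapters 4
and 6]{LL})
\begin{align}
G_V(x,y)&\le CL^{2-d}\Gamma_L(x-y),\label{eq:green}\\
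G_V(0,y)&\le CL^{1-d}(\Lambda L+1-|y|),\qquad y\in V,\ |y|\ge\Lambda L/2,
\label{eq:greenbd}\\
|f(z)-f(y)|&\le Cr^{-1}\max_{B(y,r)}|f|+Cr\max_{B(y,r)}|\Delta f|,
\qquad z\sim y,\ r\ge2.\label{eq:grad}
\end{align}

For a random variable, $\|\cdot\|_p$ is the $L^p$ norm. For a
deterministic function $\varphi$ on $\Z^d$, $|\varphi|_p$ is the $\ell^p$
norm. Events are \emph{overwhelming} if they fail with probability
$O(n^{-K})$ for every $K$. We write $X\prec Y$, for deterministic $Y$, if
$\|X\|_p\le C_{p,\theta}n^\theta Y$ for all $p$ and all $\theta>0$. This
implies that $|X|\le n^\theta Y$ overwhelmingly. A uniform bound of this
kind passes to a maximum over polynomially many variables. All our
variables have $L^p$ norms at most $C_pn^C$, so in proving such bounds we
may discard the complement of an overwhelming event.

For $j:\Z^d\to[0,\infty)$ define
\[
A_y(j)=\sum_{z\sim y}\ \sum_{1\le i\le j(z)}
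\Big(\mathbf 1\{a_{z,i}=y\}-\frac1{2d}\Big),
\]
define $A'_y(j)$ in the same way from the $a'_{z,i}$, and put
\[
D_y=A_y-A'_y,\qquad H_y=\max(-A_y,-A'_y)=\tfrac12\big(|D_y|-A_y-A'_y\big).
\]
At the end, $y$ holds $n\delta_0(y)+\Delta u(y)+A_y(u)$ oil particles, and
the same number with $A'$ in place of $A$ of water. In $V$ the smaller of
the two is zero, so
\begin{equation}\label{eq:exact}
\Delta u(y)+n\delta_0(y)=H_y(u),\qquad y\in V.
\end{equation}
Along the firing sequence $A_y$ and $A'_y$ are martingales, and each
firing next to $y$ adds variance $\beta/d$ to $D_y$. Hence, for $y\in V$,
\begin{equation}\label{eq:mean}
\Delta m(y)+n\delta_0(y)=h(y):=\tfrac12\E|D_y(u)|,\qquad
\E D_y(u)^2=2\beta Pm(y).
\end{equation}

We need three facts about the stacks.
\begin{enumerate}
\item[(S1)] For every $\theta>0$, overwhelmingly, for all $y\in V$ and all
$j,j'$ with values in $[0,n^3]$,
\[
|A_y(j)-A_y(j')|+|A'_y(j)-A'_y(j')|\le
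n^\theta\Big(1+\max_{z\sim y}|j(z)-j'(z)|\Big)^{1/2}.
\]
This is Hoeffding's inequality and a union bound.
\item[(S2)] For deterministic $j$,
\[
\E H_y(j)=\kappa\sqrt{Pj(y)}+O(1),\qquad
\PP(|D_y(j)|\le t)\le\frac{C(t+1)}{\sqrt{1+Pj(y)}}.
\]
These are the Berry--Esseen theorem in its $L^1$ and uniform forms, since
$D_y(j)$ is a sum of bounded i.i.d.\ terms with total variance
$2\beta Pj(y)+O(1)$.
\item[(S3)] Suppose $X_y$ has mean zero, depends only on the stacks at the
neighbors of $y$, and has $\|X_y\|_p\le a$, where $p\ge2$. Then
$\|\sum_y\varphi(y)X_y\|_p\le C_pa|\varphi|_2$. Indeed, the terms in each
residue class modulo $3$ are independent, and the Marcinkiewicz--Zygmund
inequality applies.
\end{enumerate}

\section{The coupling argument and the upper bound}\label{sec:coupling}

An extra particle may start a long cascade of firings. The next lemma says
that, whatever the configuration, the cascade is on average no larger than
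the path of one simple random walk.

\begin{lem}\label{lem:cpl}
Let $\eta^+$ be a finite configuration $\eta$ with one more particle, of
either type, at $y$. Then for all $x$,
\[
0\le\E u^V_{\eta^+}(x)-\E u^V_\eta(x)\le G_V(y,x).
\]
\end{lem}

\begin{proof}
Say the extra particle is oil. Use the same stacks for both systems and
hold this particle back until $\eta$ has stabilized, with $O$ oil and $W$
water particles. Then release it. Let $g=u^V_{\eta^+}-u^V_\eta\ge0$ count
the further firings, and let $O^+,W^+$ be the final numbers of particles.
Write $\E'$ for expectation given the first stage. By optional stopping,
\[
\E'O^+=O+\delta_y+\Delta\E'g,\qquad\E'W^+=W+\Delta\E'g.
\]
On $V$ we have $W=(W-O)_+$ and $W^+=(W^+-O^+)_+$, so Jensen's inequality
gives
\[
\E'W^+\ge(W-O-\delta_y)_+\ge W-\delta_y.
\]
Thus $-\Delta\E'g\le\delta_y$ on $V$, while $g=0$ off $V$. By the maximum
principle, $\E'g\le G_V(y,\cdot)$.
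\end{proof}

\begin{thm}\label{thm:upper}
For every $\psi:V\to[0,\infty)$ and $p\ge2$,
\begin{equation}\label{eq:conc}
\Big\|\sum_x\psi(x)v(x)\Big\|_p^2\le
C_pL^4\sum_{y\in V}\Gamma_L(y)\max_{z\sim y}\big(G_V\psi(z)\big)^2.
\end{equation}
In particular, for $0<\eps<\frac12$,
\begin{equation}\label{eq:point}
\|v(x)\|_p\le C_{p,\eps}\,\sigma\qquad\text{when }|x|\ge\eps L.
\end{equation}
For $d\le2$ this holds for all $x$, with a constant $C_p$. For $d=3$ one
may take $C_{p,\eps}=C_p\sqrt{\log(1/\eps)}$.
\end{thm}

\begin{proof}
First, $u(y)$ is at most the total number of visits to $y$ by $n$
independent walks from $0$ killed on leaving $V$. The number of visits by
one walk has mean $G_V(0,y)$ and $p$-th moment at most
$C_pG_V(0,y)G_V(y,y)^{p-1}$. Rosenthal's inequality and (\ref{eq:green})
give, for $y\in V$,
\begin{equation}\label{eq:apriori}
\|u(y)\|_p\le C_p\big(nG_V(0,y)+G_V(y,y)\big)\le C_pL^4\Gamma_L(y)
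\le C_pn^2.
\end{equation}

Let $f(\eta)=\sum_x\psi(x)\E u^V_\eta(x)$, and let $Z_t$ be the
conditional expectation of $\sum_x\psi(x)u(x)$ given the first $t$
firings. Then $Z_t$ is the $\psi$-weighted number of firings so far plus
$f(\eta_t)$, where $\eta_t$ is the current configuration. Suppose $y$
fires next, and let $\eta^-$ be $\eta_t$ with one particle of each type
removed from $y$. Whatever the instruction is, two applications of lemma
\ref{lem:cpl} give
\[
0\le f(\eta_{t+1})-f(\eta^-)\le2\gamma(y),\qquad
\gamma(y):=\max_{z\sim y}G_V\psi(z).
\]
Since $Z$ is a martingale, $|Z_{t+1}-Z_t|\le2\gamma(y)$. The sum of the
squared increments is therefore at most $4\sum_y\gamma(y)^2u(y)$. By the
inequalities of Burkholder and Minkowski, the left side of (\ref{eq:conc})
is at most $C_p\sum_y\gamma(y)^2\|u(y)\|_{p/2}$, and (\ref{eq:apriori})
gives (\ref{eq:conc}).

For $\psi=\delta_x$ the bound is
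$C_pL^{8-2d}\sum_{y\in V}\Gamma_L(y)\Gamma_L(x-y)^2$. The sum is $O(L^d)$
for $d\le2$, and $O(L^3\log(1/\eps))$ for $d=3$. For $d\ge4$ the sites
with $|y|\le\eps L/2$ contribute at most $C_{p,\eps}L^{8-d}$ to the bound,
and the rest at most
$C_{p,\eps}L^4\sum_{y\in V}(1+|x-y|)^{4-2d}\le C_{p,\eps}\sigma^2$.
\end{proof}

\section{The mean profile}\label{sec:mean}

By (\ref{eq:point}) and (S1), $H_y(u)-H_y(m)\prec\sqrt\sigma\le L^{7/4}$
away from the origin. With (S2) this closes the balance equation:
\begin{equation}\label{eq:closed}
h(y)=\kappa\sqrt{Pm(y)}+O_\eps(L^{1.8}),\qquad y\in V,\ |y|\ge\eps L.
\end{equation}

\begin{lem}\label{lem:lln}
If $\Lambda$ is large enough then $L^{-4}m(\lfloor L\xi\rfloor)\to w(\xi)$
uniformly on compact subsets of $\R^d\setminus\{0\}$, and of $\R$ when
$d=1$. Here $w$ is the unique nonnegative, integrable, compactly supported
solution, continuous off the origin, of
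\begin{equation}\label{eq:pde}
\tfrac1{2d}\nabla^2w=\kappa\sqrt w-\delta_0.
\end{equation}
It is radial and is positive exactly on a ball $\{|\xi|<\rho\}$, with
$\rho\le\Lambda-5$. Moreover
\begin{equation}\label{eq:edge}
w(\xi)\le C(\rho-|\xi|)^4\qquad\text{for }\rho/2\le|\xi|\le\rho.
\end{equation}
\end{lem}

\begin{proof}
Fix any $\Lambda$ for now. By (\ref{eq:apriori}) and (\ref{eq:mean}),
$m\le CL^4\Gamma_L$ and $0\le h\le CL^2\Gamma_L^{1/2}$. So by
(\ref{eq:grad}) the rescaled functions have locally uniform subsequential
limits on $\{0<|\xi|<\Lambda\}$. When $d=1$ we have
$\sum_V|\Delta m|\le CL^3$ and $m=0$ off $V$, so the increments of $m$ are
$O(L^3)$ and the origin is included. Since $m\le nG_V(0,\cdot)$, estimate
(\ref{eq:greenbd}) shows that the convergence is uniform near the
boundary, and that any limit $w$ tends to $0$ there.

Sum (\ref{eq:mean}) against a smooth test function, sum by parts and
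divide by $n$. The bounds on $m$ and $h$ make a small neighborhood of the
origin negligible in the sums, and (\ref{eq:closed}) applies outside it.
We find that $w$ solves (\ref{eq:pde}) in $\{|\xi|<\Lambda\}$ in the sense
of distributions.

Kato's inequality \cite{Ka} says that
$\nabla^2|f|\ge\operatorname{sign}(f)\nabla^2f$ whenever $f$ and
$\nabla^2f$ are locally integrable. If $w_1,w_2$ are two solutions
vanishing on the boundary of a ball, it shows that $|w_1-w_2|$ is
subharmonic, hence zero. So the limit is unique, and therefore radial.

As a function of the radius, $w$ is $C^2$ on $(0,\Lambda)$ and
\[
-\frac{\omega_dr^{d-1}}{2d}\,w'(r)=F(r):=1-\kappa\int_{|\xi|<r}\sqrt w,
\]
where $\omega_d$ is the area of the unit sphere. The function $F$ is
nonincreasing. If it were ever negative, $w$ would be strictly increasing
from there on, contradicting $w(\Lambda)=0$. So $F\ge0$, $w$ is
nonincreasing, and $w(r)\le C_dr^{-2d}$ with $C_d$ independent of
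$\Lambda$.

For small $a=a(d)>0$ the function $b(\xi)=a|\xi-\xi_0|^4$ satisfies
$\frac1{2d}\nabla^2b\le\kappa\sqrt b$. Choose $r_0=r_0(d)\ge2$ with
$C_d(r_0-1)^{-2d}\le a$, and fix $\Lambda=r_0+5$. If $|\xi_0|=r_0$ then
$w\le b$ on the unit sphere around $\xi_0$. By the maximum principle the
same holds inside, so $w(\xi_0)=0$. Thus $w$ has a first zero
$\rho\in(0,r_0]$, and its extension by zero solves (\ref{eq:pde}) in
$\R^d$.

Finally $F(\rho)=0$, so $F(r)\le C(\rho-r)\sqrt{w(r)}$. Hence
$-(\sqrt w)'\le C(\rho-r)$ on $[\rho/2,\rho)$, which integrates to
(\ref{eq:edge}).
\end{proof}

\begin{lem}\label{lem:outer}
For every $p$, $\sup_x\|u_n(x)-u(x)\|_p\to0$.
\end{lem}

\begin{proof}
We first show that $m(y_0)\le L^{3.7}$ when $|y_0|\ge(\Lambda-3)L$. Let
$b(y)=a|y-y_0|^4+L^{3.7}$, with $a>0$ a small constant. By lemma
\ref{lem:lln}, $m=o(L^4)$ on $B(y_0,L+1)$, so $m\le b$ on the boundary of
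$B(y_0,L)$. A point of this ball where $m>b$ lies in $V$. There
$Pm\ge m$, because $h\ge0$, so (\ref{eq:closed}) gives
\[
\Delta m\ge\kappa\sqrt b-CL^{1.8}>Ca(|y-y_0|^2+1)\ge\Delta b.
\]
Hence $m-b$ has no positive maximum, and the claim follows.

Next we turn this upper bound into a lower bound on the number of stranded
particles. Let $y\in V$ and $|y|\ge(\Lambda-2)L$. By (\ref{eq:point}) we
have $u\prec L^{3.7}$ next to $y$, so $D_y(u)\prec L^{1.85}$ by (S1). With
$T=L^{1.9}$, equation (\ref{eq:mean}) gives, for every $K$,
\[
2\beta m(y)\le\E D_y(u)^2\le T\,\E|D_y(u)|+O(n^{-K})
=2T\Delta m(y)+O(n^{-K}).
\]
That is, $m(y)\le(1+\beta/T)^{-1}Pm(y)+O(n^{-K})$.

Let $y_0\in V$ with $|y_0|\ge(\Lambda-1)L$. Iterate the last inequality
$t=\lfloor L^{1.95}\rfloor$ times along a simple random walk from $y_0$,
stopped on leaving $V\cap B(y_0,L)$. We have $m=0$ off $V$. Both
$(1+\beta/T)^{-t}$ and the probability of leaving $B(y_0,L)$ by time $t$
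are at most $C\exp(-cL^{0.05})$. Thus $\PP(u(y_0)>0)\le m(y_0)=O(n^{-K})$
for every $K$. So the event $E_n$ that no particle leaves $V$ is
overwhelming, and on it $u_n=u$.

To control the complement, use the same stacks for all $n$, and write
$u^{(n)}$ for $u$. On $E_{2^in}$ we have $u_n\le u_{2^in}=u^{(2^in)}$.
Splitting according to the first $i$ for which $E_{2^in}$ occurs,
\[
\|u_n(x)-u(x)\|_p\le\sum_{i\ge1}\|u^{(2^in)}(x)\|_{2p}\,
\PP(E_{2^{i-1}n}^c)^{1/2p}.
\]
This tends to $0$ by (\ref{eq:apriori}).
\end{proof}

\section{Lower bound and the limit law}\label{sec:limit}

The \emph{bulk} is the set $\{0<|\xi|<\rho\}$ when $d\ge2$, and
$(-\rho,\rho)$ when $d=1$. We need two more objects.

Let $\alpha,\alpha'$ be independent centered Gaussian fields on $\Z^d$,
each with covariance $\delta_0(y-y')-p_2(y-y')$, where $p_2$ is the law of
two steps of simple random walk. Put
\[
\mathcal H_y=\max(-\alpha_y,-\alpha'_y),\qquad
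\chi=\sum_e\Cov(\mathcal H_0,\mathcal H_e).
\]
Then $\E\mathcal H_y=\kappa$. The fields $\alpha-\alpha'$ and
$\alpha+\alpha'$ are independent, and the covariances of the second sum to
zero. The formula for the covariance of the absolute values of two
Gaussians therefore gives
\begin{equation}\label{eq:chi}
\chi=\kappa^2\sum_e\Big(\sqrt{1-r_e^2}+r_e\arcsin r_e-1\Big),\qquad
r_e=\frac{\delta_0(e)-p_2(e)}\beta.
\end{equation}
All terms are nonnegative and $r_0=1$, so $\chi>0$.

Let $X$ be Brownian motion with generator $\frac1{2d}\nabla^2$, let $\tau$
be its exit time from $\{|\xi|<\rho\}$, and let $Q=\kappa/(2\sqrt w)$. Let
$\Phi$ be the Green function of $-\frac1{2d}\nabla^2+Q$ in this ball:
\begin{equation}\label{eq:FK}
\int\Phi(\xi,\xi')f(\xi')\,d\xi'=
\E_\xi\int_0^\tau e^{-\int_0^tQ(X_s)ds}f(X_t)\,dt.
\end{equation}

\begin{thm}\label{thm:main}
Let $\xi$ be in the bulk, let $x=\lfloor L\xi\rfloor$, and let $\sigma$ be
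as in (\ref{eq:sigma}). Then $(u_n(x)-\E u_n(x))/\sigma$ converges in law,
with all its moments, to the following nondegenerate limit.
\begin{enumerate}
\item For $d\le3$, a centered Gaussian with variance
$\chi\int w\,\Phi(\xi,\cdot)^2$. The convergence is joint for finitely
many points $\xi_i$, with covariances
$\chi\int w\,\Phi(\xi_i,\cdot)\Phi(\xi_j,\cdot)$.
\item For $d=4$, a centered Gaussian with variance $8\chi w(\xi)/\pi^2$.
\item For $d\ge5$, the $L^2$-convergent sum
$-\sqrt{w(\xi)}\sum_yG_{\Z^d}(0,y)(\mathcal H_y-\kappa)$, which is not
Gaussian.
\end{enumerate}
\end{thm}

By lemma \ref{lem:outer} and (\ref{eq:point}), it is enough to prove that
$v(x)/\sigma$ converges in law. Define
\[
\zeta_y=H_y(m)-\E H_y(m),\qquad R_y=H_y(u)-H_y(m),\qquad
q(y)=\frac\kappa{2\sqrt{m(y)}},
\]
the last where $m>0$. Subtracting from (\ref{eq:exact}) its expectation,
we get
\begin{equation}\label{eq:v}
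\Delta v(y)=\zeta_y+R_y-\E R_y,\qquad y\in V.
\end{equation}
The noise $\zeta$ has a finite range of dependence. The difficulty is in
$R_y$, which depends on all the stacks.

\subsection{Simplified sketch}

Replacing $m$ by $u$ moves $D_y$ by about $\sqrt\sigma$. If all these
changes pushed the same way they would swamp the answer. However, $|D_y|$
moves like a martingale as long as $D_y$ keeps its sign, and such changes
cancel. Call $y$ bad if $D_y$ is within $\sqrt\sigma$ of zero, so that the
sign can change. A fraction $\sqrt\sigma/L^2$ of the sites are bad, and
each contributes about $\sqrt\sigma$. So even the worst choice of $u$ in
the window allowed by theorem \ref{thm:upper} costs only $\sigma/L^2$ per
site.

For $d\ge4$ this is enough. For $d\le3$ it is exactly the order of the
answer, and the contribution has to be computed. We show that $v$ is
nearly constant on mesoscopic cubes. In each cube we can then take a union
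bound over the constant and average over the bad sites. The average is
$qv$.

\subsection{Linearization}

In this subsection $\K$ is a compact subset of the bulk, and $\varphi$ is
a deterministic function supported on $L\K\cap\Z^d$. On the dilate by $L$
of a neighborhood of $\K$ we have $cL^4\le m\le CL^4$ and $v\prec\sigma$.
Also $\|\zeta_y\|_p\le C_pL^2$ there. The bounds below are uniform in
$\varphi$.

\begin{lem}\label{lem:crude}
In every dimension,
\[
\sum_y\varphi(y)R_y\prec\sqrt\sigma\,|\varphi|_2+\sigma L^{-2}|\varphi|_1.
\]
\end{lem}

\begin{proof}
Fix a small $\theta>0$. Let $s=\lceil n^\theta\sigma\rceil$ and
$k=\lfloor m\rfloor-s$, considered on the lattice points of $L\K$ and
their neighbors. There $k$ is of order $L^4$. We work on the overwhelming
event that (S1) holds and $|v|\le s-1$ at all these sites. On this event
$k\le u\le k+2s$.

Let $\epsilon_y$ be the sign of $D_y(k)$, with $\epsilon_y=1$ if
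$D_y(k)=0$. For $j\ge k$ we have
\begin{equation}\label{eq:tanaka}
H_y(j)-H_y(k)=N_y(j)+\Psi_y(j),
\end{equation}
where
\begin{align*}
N_y(j)&=\tfrac12(\epsilon_y-1)\big(A_y(j)-A_y(k)\big)
-\tfrac12(\epsilon_y+1)\big(A'_y(j)-A'_y(k)\big),\\
\Psi_y(j)&=\big(-\epsilon_yD_y(j)\big)_+.
\end{align*}
Thus $R_y=N_y(u)-N_y(m)+\Psi_y(u)-\Psi_y(m)$.

Reveal in advance the first $k(z)$ instructions at each of the sites $z$
under consideration. This determines the signs $\epsilon_y$. Now run the
process. The sum $\sum_y\varphi(y)N_y(u\vee k)$ is the final value of a
martingale which moves only when some $z$ uses an instruction of index
above $k(z)$, and then by at most $C\sum_{y\sim z}|\varphi(y)|$. Since
$\|(u-k)_+(z)\|_p\le C_ps$, Burkholder's inequality bounds its $L^p$ norm
by $C_p\sqrt s\,|\varphi|_2$. For deterministic $j\ge k$ we have
$\E N_y(j)=0$, so (S3) gives the same bound for $\sum_y\varphi(y)N_y(m)$.
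On our event $u\vee k=u$, and therefore
\begin{equation}\label{eq:N}
\sum_y\varphi(y)\big(N_y(u)-N_y(m)\big)\prec\sqrt s\,|\varphi|_2.
\end{equation}

Let $b=2n^\theta\sqrt s$, and let $I_y$ be the indicator of
$\{|D_y(k)|\le b\}$. By (S1), $|D_y(j)-D_y(k)|\le b$ whenever
$k\le\lfloor j\rfloor\le k+2s$. For all such $j$ simultaneously,
\begin{equation}\label{eq:bad}
0\le\Psi_y(j)\le bI_y.
\end{equation}
By (S2), $\E I_y\le CbL^{-2}$. So by (S3),
\begin{equation}\label{eq:count}
\sum_y|\varphi(y)|I_y\prec bL^{-2}|\varphi|_1+|\varphi|_2.
\end{equation}
Apply (\ref{eq:bad}) with $j=u$ and $j=m$, and add (\ref{eq:N}). This
proves the lemma up to a factor $n^{C\theta}$, and $\theta$ was arbitrary.
\end{proof}

\begin{lem}\label{lem:lin}
If $d\le3$ then
\[
\sum_y\varphi(y)\big(R_y-q(y)v(y)\big)\prec L^{2-1/40}|\varphi|_2.
\]
\end{lem}

\begin{proof}
We shall use repeatedly that, for $d\le3$,
\begin{equation}\label{eq:l1l2}
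|\varphi|_1\le CL^{d/2}|\varphi|_2,\qquad
\sigma L^{-2}|\varphi|_1\le CL^2|\varphi|_2,\qquad
\sqrt\sigma=L^{2-d/4}.
\end{equation}
Divide space into cubes of side $\ell=L^{0.8}$. In each cube $J$ which
meets the support of $\varphi$, choose a point $y_J$ of the support.

We first show that $v$ is nearly constant near $J$. Let $r=L^{0.9}$ and
$B=B(y_J,r)$. By (\ref{eq:v}), for $z\in B$,
\[
v(z)=\bar v(z)-\sum_yG_B(z,y)(\zeta_y+R_y-\E R_y),
\]
where $\bar v$ is the harmonic extension of the values of $v$ on the
boundary of $B$. We have $|G_B(z,\cdot)|_2\le Cr^{2-d/2}$ and
$|G_B(z,\cdot)|_1\le Cr^2$. By (S3) and lemma \ref{lem:crude}, applied on
a slightly larger compact set, the sum is
\[
\prec L^2r^{2-d/2}+\sigma r^2L^{-2}\le2\sigma(r/L)^{1/2}.
\]
Also $\max_B|\bar v|\prec\sigma$, so by (\ref{eq:grad}) the oscillation of
$\bar v$ within distance $C\ell$ of $y_J$ is $\prec\sigma\ell/r$. Put
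$t_J=\lfloor v(y_J)\rfloor$. We conclude that, overwhelmingly,
\begin{equation}\label{eq:flat}
|v(z)-t_J|\le\omega:=n^\theta\sigma L^{-1/20}
\quad\text{for all $J$ and all $z$ in or next to $J$.}
\end{equation}

Keep the notation and the event of the previous proof, and assume
(\ref{eq:flat}) too. Then $|t_J|\le s$. For deterministic integers
$|t|\le s$ let
\[
\mu_y(t)=\E\big(\Psi_y(m+t)-\Psi_y(m)\big).
\]
By (\ref{eq:N}) it is enough to treat $\Psi_y(u)-\Psi_y(m)-q(y)v(y)$. For
$y\in J$ we write it as the sum of
\begin{align*}
T_1(y)&=\Psi_y(u)-\Psi_y(m+t_J),\\
T_2(y)&=\Psi_y(m+t_J)-\Psi_y(m)-\mu_y(t_J),\\
T_3(y)&=\mu_y(t_J)-q(y)v(y).
\end{align*}

By (\ref{eq:bad}), $T_1(y)$ vanishes unless $I_y=1$. Since $\Psi_y$ is a
$1$-Lipschitz function of $D_y$, (S1) and (\ref{eq:flat}) give
$|T_1(y)|\le Cn^\theta\sqrt\omega\,I_y$. By (\ref{eq:count}) and
(\ref{eq:l1l2}),
\[
\sum_y\varphi(y)T_1(y)\prec n^{C\theta}L^{-1/40}
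\big(\sigma L^{-2}|\varphi|_1+\sqrt\sigma\,|\varphi|_2\big)
\le Cn^{C\theta}L^{2-1/40}|\varphi|_2.
\]

For each fixed $t$, the variables $\Psi_y(m+t)-\Psi_y(m)-\mu_y(t)$ satisfy
the assumptions of (S3) with $a=C_p\sqrt s$. Taking the maximum over the
$2s+1$ values of $t$, we get
$\sum_{y\in J}\varphi(y)T_2(y)\prec\sqrt s\,|\varphi\mathbf 1_J|_2$. There
are $O(L^{0.2d})$ cubes, so by Cauchy--Schwarz
\[
\sum_y\varphi(y)T_2(y)\prec\sqrt s\,L^{0.1d}|\varphi|_2
\le Cn^\theta L^{2-0.15d}|\varphi|_2.
\]

Finally, $N_y$ has mean zero at deterministic arguments. So by
(\ref{eq:tanaka}) and (S2),
\[
\mu_y(t)=\kappa\sqrt{Pm(y)+t}-\kappa\sqrt{Pm(y)}+O(1)
=q(y)t+O(1+s^2L^{-6}),
\]
where we used $|Pm-m|\le CL^3$, which follows from (\ref{eq:mean}) (it is
$O(L^2)$ except at the origin when $d=1$). With (\ref{eq:flat}) this gives
$|T_3(y)|\le C(1+s^2L^{-6}+\omega L^{-2})$. By (\ref{eq:l1l2}),
\[
\Big|\sum_y\varphi(y)T_3(y)\Big|\le
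Cn^{C\theta}\big(L^{d/2}+L^{2-d/2}+L^{2-1/20}\big)|\varphi|_2.
\]
As $d\le3$ and $\theta$ is arbitrary, the lemma follows.
\end{proof}

The last lemma describes the noise. Suppose $y/L\to\xi\in\K$. The
covariance of $A_{y+e}(m)$ and $A_{y+e'}(m)$ is
$L^4w(\xi)(\delta_0-p_2)(e-e')+o(L^4)$. By the multivariate central limit
theorem,
\begin{equation}\label{eq:local}
\big(L^{-2}\zeta_{y+e}\big)_e\longrightarrow
\big(\sqrt{w(\xi)}\,(\mathcal H_e-\kappa)\big)_e
\end{equation}
in the sense of finite dimensional distributions, and the moments converge
too.

\begin{lem}\label{lem:clt}
Let $\varphi=\varphi_n$ satisfy $|\varphi|_2=O(\sigma L^{-2})$ and
$|\varphi|_\infty=o(\sigma L^{-2})$. Suppose that for every fixed
$e\in\Z^d$,
\[
\sigma^{-2}L^4\sum_yw(y/L)\varphi(y)\varphi(y+e)\to S,
\]
with $S$ independent of $e$. Then $\sigma^{-1}\sum_y\varphi(y)\zeta_y$
converges in law to $N(0,\chi S)$.
\end{lem}

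\begin{proof}
The variables $\zeta_y$ have a dependency graph of bounded degree, in
which $y$ and $y'$ are joined when they have a common neighbor. By
(\ref{eq:local}) and compactness,
\[
L^{-4}\Cov(\zeta_y,\zeta_{y+e})=w(y/L)\Cov(\mathcal H_0,\mathcal H_e)+o(1)
\]
uniformly on $L\K$, so the variance tends to $\chi S$. The sums of the
third and of the fourth absolute moments of the terms
$\sigma^{-1}\varphi(y)\zeta_y$ tend to zero. For centered variables with a
dependency graph of bounded degree, these conditions imply convergence to
the Gaussian law \cite[\S3.2]{Ro}.
\end{proof}

\subsection{Proof of theorem \ref{thm:main} for $d\le3$}

Let $\mathcal U_\eps$ be $\{\eps<|\xi'|<\rho-\eps\}$ for $d=2,3$ and
$(-\rho+\eps,\rho-\eps)$ for $d=1$, with $\eps$ so small that it contains
$\xi$. Let $U=L\mathcal U_\eps\cap\Z^d$. Run a simple random walk from $x$
until it leaves $U$, letting it survive each visit to $y\in U$ with
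probability $1/(1+q(y))$. Let $\varphi(y)$ be the expected number of
visits to $y$ which it survives, and let $\nu(z)$ be the probability that
it leaves $U$ alive at $z$. Then $\varphi$ is the Green function of
$-\Delta+q$ in $U$ with pole $x$, and (\ref{eq:v}) gives
\begin{equation}\label{eq:rep}
v(x)=-\sum_y\varphi(y)\zeta_y
-\sum_y\varphi(y)\big(R_y-\E R_y-q(y)v(y)\big)+\sum_z\nu(z)v(z).
\end{equation}
Since $0\le\varphi\le G_V(x,\cdot)$, we have
$|\varphi|_2\le CL^{2-d/2}=C\sigma L^{-2}$ and
$|\varphi|_\infty=o(\sigma L^{-2})$. By lemma \ref{lem:lin}, and because
$\E v=0$, the second sum in (\ref{eq:rep}) is $o(\sigma)$ in $L^2$.

We turn to the first sum. Let $\Phi_\eps$ be defined by (\ref{eq:FK}) with
$\tau$ replaced by the exit time from $\mathcal U_\eps$. By lemma
\ref{lem:lln}, $L^2q(y)-Q(y/L)\to0$ uniformly on $U$. Donsker's theorem
then shows that $L^{d-2}\varphi(\lfloor L\,\cdot\rfloor)$ converges weakly
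to $\Phi_\eps(\xi,\cdot)$. As $\Delta\varphi=q\varphi$ on
$U\setminus\{x\}$, estimate (\ref{eq:grad}) makes the convergence locally
uniform on $\mathcal U_\eps\setminus\{\xi\}$. The bound (\ref{eq:green})
makes it a convergence in $L^2$, because $d\le3$. The same holds for
$\varphi(\cdot+e)$. By lemma \ref{lem:clt}, the first sum divided by
$\sigma$ converges to a centered Gaussian with variance
$\chi\int w\,\Phi_\eps(\xi,\cdot)^2$.

As $\eps\downarrow0$ we have $\Phi_\eps\uparrow\Phi$, since for $d\ge2$
Brownian motion does not hit the origin. So this variance increases to
$\chi\int w\,\Phi(\xi,\cdot)^2$. The latter is positive, and it is finite
because $w(\xi')\le C\Gamma(|\xi'|)$ and
$\Phi(\xi,\xi')\le C\Gamma(|\xi-\xi'|)$.

It remains to show that
\begin{equation}\label{eq:bdry}
\lim_{\eps\to0}\limsup_{n\to\infty}\sigma^{-1}\sum_z\nu(z)\|v(z)\|_2=0.
\end{equation}
On the inner boundary, which exists for $d=2,3$, the limiting mass of
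$\nu$ is at most the probability that $X$ hits $\{|\xi'|\le\eps\}$ before
$\tau$. This is $O(1/\log(1/\eps))$ for $d=2$ and $O(\eps)$ for $d=3$. By
theorem \ref{thm:upper}, $\|v(z)\|_2/\sigma$ is there $O(1)$ and
$O(\sqrt{\log(1/\eps)})$ respectively. Both products tend to zero.

On the outer boundary $\|v(z)\|_2\le C\sigma$, with $C$ independent of
$\eps$. The limiting mass of $\nu$ there is at most
\[
\E_\xi\exp\Big(-\int_0^{\tau_{\rho-\eps}}Q(X_t)\,dt\Big),
\]
where $\tau_a$ is the hitting time of the sphere of radius $a$. We divide
into shells. For large $i$, with a fixed positive probability, $X$ stays
within distance $2^{-i-2}$ of its position at time $\tau_{\rho-2^{-i}}$
for a further time $4^{-i}$. On this event (\ref{eq:edge}) shows that
$\int Q(X_t)\,dt$ gains at least $c$ before time $\tau_{\rho-2^{-i-1}}$.
By the strong Markov property this happens for infinitely many $i$, almost
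surely. Hence $\int_0^\tau Q(X_t)\,dt=\infty$, and (\ref{eq:bdry})
follows.

Letting $n\to\infty$ and then $\eps\to0$ in (\ref{eq:rep}) proves the
convergence at one point. For several points, take linear combinations of
(\ref{eq:rep}) and use the Cram\'er--Wold device. \qed

\subsection{Proof of theorem \ref{thm:main} for $d\ge4$}

Fix $\gamma\in(0,1)$ and let $r=L^{1-\gamma}$ and $B=B(x,r)$. Let $\nu$ be
the exit distribution from $B$ of simple random walk started at $x$, and
let $\varphi=G_B(x,\cdot)$. By (\ref{eq:v}),
\[
v(x)=-\sum_y\varphi(y)\zeta_y-\sum_y\varphi(y)(R_y-\E R_y)
+\sum_z\nu(z)v(z).
\]
We have $|\varphi|_2\le C\sqrt{\log L}$ and $|\varphi|_1\le Cr^2$. By
lemma \ref{lem:crude} the second sum is
$\prec\sqrt\sigma+\sigma L^{-2\gamma}$, and so it is $o(\sigma)$ in $L^2$.

For the third sum, note that $G_V\nu=G_V(x,\cdot)-G_B(x,\cdot)$. This
function is harmonic in $B$ and equals $G_V(x,\cdot)$ outside, so
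$G_V\nu(y)\le C(r+|x-y|)^{2-d}$. By (\ref{eq:conc}),
\[
\Big\|\sum_z\nu(z)v(z)\Big\|_2^2\le
\begin{cases}CL^4(1+\gamma\log L)&d=4,\\ CL^4r^{4-d}&d\ge5,\end{cases}
\]
with $C$ depending on $\xi$ but not on $\gamma$.

Let $d=4$. In $B$ we have $\varphi(y)=G_{\Z^4}(x,y)+O(r^{-2})$, and
$G_{\Z^4}(0,y)=2\pi^{-2}|y|^{-2}+O(|y|^{-4})$ \cite[\S4.3]{LL}. The unit
sphere has area $2\pi^2$, so for fixed $e$,
\[
\sum_y\varphi(y)\varphi(y+e)=8\pi^{-2}\log r+O(1).
\]
Lemma \ref{lem:clt} applies with $S=8\pi^{-2}(1-\gamma)w(\xi)$. The third
sum has $L^2$ norm at most $(C\sqrt\gamma+o(1))\sigma$, so letting
$\gamma\to0$ proves part (2).

Let $d\ge5$, and write $G(y)=G_{\Z^d}(0,y)$. The third sum is now
$o(\sigma)$ in $L^2$. We have $G\in\ell^2$ and $\varphi(x+\cdot)\to G$ in
$\ell^2$. By (S3), the terms with $|y-x|>M$ contribute to the first sum at
most $CL^2(\sum_{|y|>M}G(y)^2)^{1/2}$ in $L^2$. For the finitely many
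other terms we use (\ref{eq:local}). Letting $M\to\infty$ gives the limit
in part (3).

To see that it is nondegenerate and not Gaussian, write
$\sum_yG(y)(\mathcal H_y-\kappa)$ as an independent sum of a Gaussian
variable and
\[
Y=\sum_yG(y)\big(\tfrac12|\alpha_y-\alpha'_y|-\kappa\big).
\]
The terms of $Y$ are nonnegatively correlated, so $\Var Y>0$. For every
$M$, the terms with $|y|\le M$ are bounded below by a constant. The
remaining terms are independent within residue classes modulo $3$, so
their sum is sub-Gaussian with variance parameter $C\sum_{|y|>M}G(y)^2$,
which tends to $0$. Thus the left tail of $Y$ is lighter than that of any
nondegenerate Gaussian, and $Y$ is not Gaussian. By Cram\'er's theorem,
independent summands of a Gaussian variable are Gaussian, so the limit is
not Gaussian either. \qed

\subsection{Postfix remarks}

For $d=1$ everything is explicit. Here $\kappa^2=1/(2\pi)$, and
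substitution in (\ref{eq:pde}) confirms the profile found in \cite{CGHL},
\[
w(\xi)=\frac{(\rho-|\xi|)_+^4}{72\pi},\qquad\rho=(18\pi)^{1/3}.
\]
Hence $Q(\xi)=3(\rho-|\xi|)^{-2}$ and
$\Phi(0,\xi)=(\rho-|\xi|)^3/(3\rho^2)$, so
\[
\int w\,\Phi(0,\cdot)^2=\frac{\rho^7}{3564\pi}=\frac{\rho^4}{198}.
\]
In (\ref{eq:chi}) the only nonzero correlations are $r_0=1$ and
$r_{\pm2}=-\frac12$, which gives $\chi=\frac13-\frac{3-\sqrt3}{2\pi}$.
This proves (\ref{eq:const}).

Without the feedback term $qv$, the function $\Phi(0,\xi)$ would be
replaced by the Green function $\rho-|\xi|$ of the interval, and the
variance at the origin would come out larger by a factor of $99/7$.

\begin{thebibliography}{CGHL}

\bibitem[ABK]{ABK} G. Amir, I. Benjamini and G. Kozma, \emph{Excited
random walk against a wall}, Probab. Theory Related Fields 140 (2008),
83--102.

\bibitem[BBC]{BBC} Ph. B\'enilan, H. Brezis and M. G. Crandall, \emph{A
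semilinear equation in $L^1(\R^N)$}, Ann. Scuola Norm. Sup. Pisa (4) 2
(1975), 523--555.

\bibitem[BL]{BL} B. Bond and L. Levine, \emph{Abelian networks I.
Foundations and examples}, SIAM J. Discrete Math. 30 (2016), 856--874.

\bibitem[BP]{BP} A. Bou-Rabee and C. Panagiotis, \emph{Sharpness and
critical scaling of parking}, arXiv:2609.02820.

\bibitem[CGHL]{CGHL} E. Candellero, S. Ganguly, C. Hoffman and L. Levine,
\emph{Oil and water: a two-type internal aggregation model}, Ann. Probab.
45 (2017), 4019--4070. Section numbers refer to arXiv:1408.0776.

\bibitem[CHR]{CHR} A. Cipriani, R. S. Hazra and W. M. Ruszel,
\emph{Scaling limit of the odometer in divisible sandpiles}, Probab.
Theory Related Fields 172 (2018), 829--868.

\bibitem[CST]{CST} E. Candellero, A. Stauffer and L. Taggi, \emph{Abelian
oil and water dynamics does not have an absorbing-state phase transition},
arXiv:1901.08425.

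\bibitem[JLS]{JLS} D. Jerison, L. Levine and S. Sheffield, \emph{Internal
DLA and the Gaussian free field}, Duke Math. J. 163 (2014), 267--308.

\bibitem[Ka]{Ka} T. Kato, \emph{Schr\"odinger operators with singular
potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem[Ke]{Ke} H. Kesten, \emph{On the speed of convergence in
first-passage percolation}, Ann. Appl. Probab. 3 (1993), 296--338.

\bibitem[La]{La} G. F. Lawler, \emph{Intersections of random walks},
Birkh\"auser, 1991.

\bibitem[LL]{LL} G. F. Lawler and V. Limic, \emph{Random walk: a modern
introduction}, Cambridge University Press, 2010.

\bibitem[LMPU]{LMPU} L. Levine, M. Murugan, Y. Peres and B. E. Ugurcan,
\emph{The divisible sandpile at critical density}, Ann. Henri Poincar\'e
17 (2016), 1677--1711.

\bibitem[Ro]{Ro} N. Ross, \emph{Fundamentals of Stein's method}, Probab.
Surveys 8 (2011), 210--293.

\end{thebibliography}
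\end{document}
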